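\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathpazo,amsmath,amsthm,amssymb}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\KL}{\mathsf D}

\title{The growth rate of the number of realizations of rigid graphs via Lorentzian polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R_d(n)$ be the largest number of complex realizations of a minimally
$d$-rigid graph with $n$ vertices and generic edge lengths. We prove that
the exponential growth rate of $R_d(n)$ is at least $2^{1-d}\binom{2d}{d}$
for every $d\ge2$. This equals $3$ in the plane and $5$ in space. We also
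prove that this bound is asymptotically sharp: the growth rate is
equivalent to $2^{d+1}/\sqrt{\pi d}$ as $d\to\infty$. For the lower bound,
each vertex chooses $d$ parents with a determinantal weight. The occupation
polynomial of the resulting word is Lorentzian, and this gives a relative
entropy estimate for the cost of making the graph regular.
\end{abstract}

\section{Introduction}

The edge lengths of a rigid framework determine its shape up to finitely
many possibilities. How large this finite number can be is a basic question
of rigidity theory, studied by Borcea and Streinu~\cite{BS04}. It is known
to be exponential in the number of vertices, but the base of the exponential
is unknown in every dimension $d\ge2$. We improve the lower bound on this
base in all dimensions and find its asymptotic value for large $d$.

For $x\in\C^d$, put $q(x)=x_1^2+\cdots+x_d^2$. Given a graph $G$ on
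$[n]=\{1,\ldots,n\}$, where $n\ge d+1$, and an edge $e=uv$, set
$$
 f_e(x)=q(x_u-x_v),\qquad x\in(\C^d)^n.
$$
The graph is \emph{minimally $d$-rigid} if it has $dn-\binom{d+1}2$ edges
and the differentials of the $f_e$ are linearly independent at some point.
For generic $(\ell_e)$, the solutions of the equations $f_e(x)=\ell_e$ then
form finitely many orbits under $O(d,\C)\ltimes\C^d$. The number $r_d(G)$
of orbits does not depend on $(\ell_e)$, and is the number of
\emph{realizations} of $G$ \cite{BS04,JO19,DG24}. Let $R_d(n)$ be its
maximum over minimally $d$-rigid graphs on $[n]$, and write
$$
 \beta_d^-=\liminf_{n\to\infty}R_d(n)^{1/n},\qquad
 \beta_d^+=\limsup_{n\to\infty}R_d(n)^{1/n}.
$$

B\'ezout's theorem gives $\beta_d^+\le2^d$, and the bounds of~\cite{BS04}
have the same base. Bartzos, Emiris and Schicho~\cite{BES20} bounded
$r_d(G)$ in terms of orientations of $G$, and deduced a base of order
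$2^dd^{-1/4}$. Refinements of their approach give $\beta_2^+\le3.47$ and
$\beta_3^+\le6.33$ \cite{BEV22,BET23}. The lower bounds that we know of
come from gluing copies of a small graph found by computer. In this way
Grasegger, Koutschan and Tsigaridas~\cite{GKT20} obtained
$\beta_2^-\ge2.507$ and $\beta_3^-\ge3.068$, and further computations have
improved these values moderately~\cite{Gra25}. We know of no earlier lower
bound that grows exponentially with $d$.

\begin{theorem}
\label{thm:lower}
For every $d\ge2$,
$$
 \beta_d^-\ge2^{1-d}\binom{2d}{d}.
$$
\end{theorem}

Thus $\beta_2^-\ge3$, $\beta_3^-\ge5$ and $\beta_4^-\ge8.75$. Our second
result shows that the ratio between the growth rate and this bound tends
to one.

\begin{theorem}
\label{thm:asymptotic}
As $d\to\infty$,
$$
 \beta_d^-\sim\beta_d^+\sim\frac{2^{d+1}}{\sqrt{\pi d}}.
$$
\end{theorem}

We do not determine the exact growth rate for any fixed $d$, and we prove no
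lower bound for real realizations.

In one step we use a Lorentzian occupation polynomial, as does Kortchemski~\cite{Kor26}. He treats a
parking function as a word conditioned on its occupation counts, shows that
the occupation polynomial is Lorentzian, and compares the word with
independent letters in relative entropy. His comparison uses a strengthened
Han inequality of Lee and Seo~\cite{LS26}. We need a lower bound on the
probability of the conditioning, for which the appropriate consequence of the
Lorentzian property is Gurvits's coefficient
inequality~\cite{Gur09,BLP23}. We use it in the following entropic form.
For a probability $\nu$ and nonnegative weights $a$ on a finite set, write
$\KL(\nu\Vert a)=\sum_w\nu(w)\log(\nu(w)/a(w))$.

\begin{proposition}
\label{prop:occupation}
For $v\in[n]$, let $a_v:[n]^d\to[0,\infty)$ be such that
$p_v(z)=\sum_w a_v(w)z_{w_1}\cdots z_{w_d}$ is Lorentzian. Let
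$\nu_1,\ldots,\nu_n$ be laws on $[n]^d$ under which each letter has expected
total number of occurrences $d$. Then
$$
 [z_1^d\cdots z_n^d]\prod_{v=1}^np_v(z)
 \ge\Bigl(\frac{d^d\e^{-d}}{d!}\Bigr)^n
 \exp\Bigl(-\sum_{v=1}^n\KL(\nu_v\Vert a_v)\Bigr).
$$
\end{proposition}

The first factor is, up to a polynomial correction, the probability that
$dn$ independent uniform letters use every letter exactly $d$ times.

\paragraph{Main steps of the proof.}
The area formula bounds the number of realizations from below by the integral
of a squared Jacobian (Lemma~\ref{lem:area}). When the graph has few short
cycles, a regularized version of this Jacobian dominates a positive sum over
orientations (Lemma~\ref{lem:orientations}). In each term, every vertex is
placed on the intersection of $d$ spheres centred at its parents. Conformal
invariance supplies a law on $\C^d$ which this operation almost preserves
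when the radii are small (Lemma~\ref{lem:stationary}).
Proposition~\ref{prop:occupation} then bounds the total weight of all
$2d$-regular graphs (Lemma~\ref{lem:total}), and we divide by their number.
The upper bound combines the orientation bound of~\cite{BES20} with an
inequality of Sah, Sawhney, Stoner and Zhao~\cite{SSSZ20}.

\paragraph{Notation.}
The dimension $d\ge2$ is fixed except in Section~\ref{sec:upper}. Positive
constants $c,C$ never depend on $n$ or on the graph. Densities refer to
Lebesgue measure, and we identify a measure with its density.

\section{Stationary laws and occupation counts}

\subsection{Intersections of small spheres}

For $x\in\C^d$, $y=(y_1,\ldots,y_d)\in(\C^d)^d$ and a probability density
$\kappa$ on $\C$, set
$$
 \Delta(x;y)=\bigl|\det\bigl(2(x-y_1),\ldots,2(x-y_d)\bigr)\bigr|^2,\qquad
 J_\kappa(x;y)=\Delta(x;y)\prod_{i=1}^d\kappa(q(x-y_i)).
$$
Here $\Delta$ is the real Jacobian of $x\mapsto(q(x-y_i))_{i\le d}$. For
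almost every $y$, subtracting the equations $q(x-y_i)=\ell_i$ from one
another leaves a quadratic equation on a non-isotropic line. Its two roots
depend continuously on $\ell$ and are distinct for almost every $\ell$.
By the area formula, $\frac12J_\kappa(\cdot\,;y)$ is therefore the density of
a uniformly chosen root when the $\ell_i$ are independent with law $\kappa$.
We shall use the densities
$\kappa_\eta(\ell)=\eta^2/(\pi(\eta^2+|\ell|^2)^2)$, for $\eta>0$.

\begin{lemma}
\label{lem:stationary}
There is a bounded, continuous, positive probability density $\rho_0$ on
$\C^d$ with the following properties.
\begin{enumerate}
\item[(i)] For every nonzero polynomial $F$ on $(\C^d)^{d+1}$, the function
$\log|F|$ is integrable for $\varpi=\rho_0^{\otimes(d+1)}$.
\item[(ii)] The $x$-marginal $\rho_\eta$ of
$P_\eta(x,y)=\frac12J_{\kappa_\eta}(x;y)\prod_i\rho_0(y_i)$ tends to $\rho_0$
in $L^1$ as $\eta\to0$.
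\end{enumerate}
\end{lemma}

\begin{proof}
Equip $\C^{d+2}$ with the bilinear form $\langle X,Y\rangle=\sum_jX_jY_j$,
and let $\mathcal Q$ be the projective quadric $\langle X,X\rangle=0$. The map
$$
 X(x)=\Bigl(x,\ \frac{1-q(x)}2,\ \mathrm i\,\frac{1+q(x)}2\Bigr)
$$
identifies $\C^d$ with the complement of a hyperplane section of
$\mathcal Q$, and $\langle X(x),X(y)\rangle=-q(x-y)/2$. The real and
imaginary parts of a point of $\mathcal Q$ are orthogonal and have equal
norms, so the compact group $SO(d+2)$ acts transitively on $\mathcal Q$.
Its unique invariant probability is the normalized Fubini--Study volume.
Let $\rho_0$ be the density of this volume in our chart. It is smooth and
positive. It is bounded because the metric is at most
$C|\mathrm dX|^2/|X|^2$, while $|\mathrm dX|^2\le C(1+|x|^2)|\mathrm dx|^2$
and $|X|^2\ge|x|^2+\frac12$. Assertion (i) holds because $F$ is meromorphic
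on the compact manifold $\mathcal Q^{d+1}$.

Let $Y_1,\ldots,Y_d$ be independent invariant points of $\mathcal Q$. Their
Gram determinant is almost surely nonzero: it is a polynomial in the chart,
and it does not vanish at the vertices of a regular simplex, since $d\ge2$.
Their orthogonal complement is thus a nondegenerate plane, which contains
exactly two points of $\mathcal Q$. A uniform choice between these two points
has an invariant law, which must be $\rho_0$. In particular, both points lie
almost surely in the chart, where they are the two roots for $\ell=0$.
Continuity of the roots shows that $\rho_\eta\to\rho_0$ weakly.

Translating all the $y_i$ by $h$ translates the roots by $h$. Hence
$$
 \|\rho_\eta(\cdot-h)-\rho_\eta\|_1\le d\,\|\rho_0(\cdot-h)-\rho_0\|_1 .
$$
So $\|\rho_\eta*\varphi-\rho_\eta\|_1$ is small, uniformly in $\eta$, for a
narrow smooth mollifier $\varphi$. For fixed $\varphi$, we have
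$\rho_\eta*\varphi\to\rho_0*\varphi$ pointwise, and hence in $L^1$ by
Scheff\'e's lemma. This proves (ii).
\end{proof}

We now modify $P_\eta$ so that it has compact support and exactly equal
marginals.

\begin{lemma}
\label{lem:coupling}
For every $\varepsilon>0$, there exist
\begin{itemize}
\item a closed ball $\Omega\subset\C^d$ and a probability density $\rho$ on
$\Omega$, bounded above and away from zero;
\item a bounded, continuous, positive probability density $\kappa$ on $\C$;
\item a partition of $\Omega$ into $m$ cells of $\rho$-mass $1/m$, and a
function $g\ge0$ on $\Omega^{d+1}$ which is constant on products of cells,
\end{itemize}
such that all $d+1$ marginals of $g\rho^{\otimes(d+1)}$ equal $\rho$ and
$$
 \Lambda(g):=\int g(x,y)\log\frac{J_\kappa(x;y)}{\rho(x)g(x,y)}
 \dd\rho^{\otimes(d+1)}\ge\log2-\varepsilon .
$$
\end{lemma}

\begin{proof}
Fix $\tau\in(0,1)$. Take $\eta>0$ and a ball $\Omega$ with
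$\rho_0(\Omega)\ge\frac12$, and set
$$
 \rho=\rho_0(\cdot\mid\Omega),\qquad
 \kappa=(1-\tau)\kappa_\eta+\tau\kappa_1,\qquad
 A=P_\eta\,\mathbf 1_{\Omega^{d+1}}
   \Bigl(1\wedge\frac{\rho_0(x)}{\rho_\eta(x)}\Bigr).
$$
The marginals $A_0,\ldots,A_d$ of $A$ are at most
$\rho_0\mathbf 1_\Omega\le\rho$. Let $a$ be the mass of $A$, and put
$$
 s=1-(1-\tau)a\ge\tau,\qquad
 B=s^{-d}\bigotimes_{i=0}^d\bigl(\rho-(1-\tau)A_i\bigr).
$$
Then $B$ has mass $s$ and $B\le2^{d+1}\tau^{-d}\varpi$. All marginals of
$(1-\tau)A+B$ equal $\rho$, and its density $g$ with respect to
$\rho^{\otimes(d+1)}$ is bounded. On $\Omega^{d+1}$ we have
$J_\kappa\prod_i\rho(y_i)\ge2(1-\tau)^dP_\eta+2\tau^dP_1$. The log-sum
inequality and $A\le P_\eta$ give
\begin{align*}
 \Lambda(g)
 &\ge\int(1-\tau)A\log\frac{2(1-\tau)^dP_\eta}{(1-\tau)A}
   +\int B\log\frac{2\tau^dP_1}{B}\\
 &\ge(1-\tau)a\log\bigl(2(1-\tau)^{d-1}\bigr)
   +s\log\frac{\tau^{2d}}{2^d}-\int B\,\log_-\frac{P_1}{\varpi},
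\end{align*}
where $\log_-$ is the negative part of the logarithm.

Since $P_1/\varpi=J_{\kappa_1}/(2\rho_0(x))$, the function
$\log_-(P_1/\varpi)$ is $\varpi$-integrable, by
Lemma~\ref{lem:stationary}(i) and the boundedness of $\rho_0$. Let $\eta\to0$
and $\Omega\uparrow\C^d$. By Lemma~\ref{lem:stationary}(ii), $a\to1$. Thus
$s\to\tau$ and $B\to\tau\varpi$ in $L^1$. By dominated convergence, the last
lower bound tends to a limit of the form
$\log2+O(\tau\log(1/\tau))$ as $\tau\to0$. We can therefore choose $\tau$, and
then $\eta$ and $\Omega$, so that $\Lambda(g)\ge\log2-\varepsilon/2$.

Finally, take a refining sequence of partitions of $\Omega$ into cells of
equal $\rho$-mass which generates the Borel sets up to null sets. Replace $g$
by its conditional expectation given the product partition. This preserves
the marginals and the upper bound on $g$, and the resulting functions converge
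almost everywhere to $g$. As $\log J_\kappa$ and $\log\rho$ are integrable on
$\Omega^{d+1}$, the values of $\Lambda$ converge too.
\end{proof}

\subsection{Log-concavity and balanced words}

We use the following facts about Lorentzian polynomials from
Br\"and\'en and Huh~\cite[Section~2]{BH20}. Homogeneous stable polynomials
with nonnegative coefficients are Lorentzian. The class, which includes zero,
is closed under products, partial derivatives and nonnegative linear
substitutions. If $\sum_kb_ks^kt^{N-k}$ is Lorentzian, then $b_k/\binom Nk$ is
log-concave in $k$ with no internal zeros.

\begin{proof}[Proof of Proposition~\ref{prop:occupation}]
We first recall Gurvits's argument. Let $p$ be Lorentzian of degree $N$.
Fix $z_2,\ldots,z_n>0$ and write $p=\sum_kb_kz_1^k$. Since $N!/(N-k)!$ is
log-concave in $k$, the sequence $k!\,b_k$ is log-concave with no internal
zeros. If $b_d>0$, there is thus $t>0$ such that
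$k!\,b_k\le d!\,b_dt^{k-d}$ for all $k$. Then
$p\le d!\,b_dt^{-d}\e^{tz_1}$, and taking $z_1=d/t$ gives
$$
 b_d\ge\frac{d^d\e^{-d}}{d!}\inf_{z_1>0}\frac{p(z)}{z_1^d}.
$$
This also holds when $b_d=0$, since the support of $(b_k)$ then lies on one
side of $d$ and the infimum vanishes. The coefficient $b_d$ is a Lorentzian
polynomial in the remaining variables. By iteration,
\begin{equation}
\label{eq:gurvits}
 [z_1^d\cdots z_n^d]\,p\ge\Bigl(\frac{d^d\e^{-d}}{d!}\Bigr)^n
 \inf_{z>0}\frac{p(z)}{z_1^d\cdots z_n^d}.
\end{equation}

Apply this to $p=\prod_vp_v$. Jensen's inequality gives
$$
 \log p_v(z)\ge\E_{\nu_v}\Bigl[\sum_{i=1}^d\log z_{w_i}\Bigr]
 -\KL(\nu_v\Vert a_v).
$$
After summation over $v$, the expectations add up to $d\sum_u\log z_u$.
So the infimum in~\eqref{eq:gurvits} is at least
$\exp(-\sum_v\KL(\nu_v\Vert a_v))$.
\end{proof}

Let $\mathcal D_n$ be the set of digraphs on $[n]$, without loops or repeated
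arcs, in which all indegrees and outdegrees equal $d$. Opposite arcs are
allowed. The \emph{parents} of $v$ are its outneighbours. For
$D\in\mathcal D_n$, let $x_{D(v)}$ be the list of their positions, and set
$$
 W_D(x)=\prod_{v=1}^nJ_\kappa(x_v;x_{D(v)}).
$$

\begin{lemma}
\label{lem:total}
Let $\varepsilon,\Omega,\kappa,m$ be as in Lemma~\ref{lem:coupling}. As
$n\to\infty$ along multiples of $m$,
$$
 \sum_{D\in\mathcal D_n}\int_{\Omega^n}W_D(x)\dd x
 \ge\Bigl(\frac{2(dn/\e)^d}{d!^2}\Bigr)^n\e^{-\varepsilon n-o(n)}.
$$
\end{lemma}

\begin{proof}
Fix $x\in\Omega^n$, and put
$a_v(w)=J_\kappa(x_v;x_{w_1},\ldots,x_{w_d})/d!$. This vanishes if $w$
contains $v$ or a repeated letter. By the Cauchy--Binet formula,
$$
 p_v(z)=\det\Bigl(\sum_{u=1}^n4z_u\,\kappa(q(x_v-x_u))\,
 (x_v-x_u)(x_v-x_u)^*\Bigr).
$$
A determinant of this form, with positive semidefinite coefficient matrices,
is stable or zero. Hence $p_v$ is Lorentzian. Moreover,
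$[z_1^d\cdots z_n^d]\prod_vp_v=\sum_DW_D(x)$.

Assign a cell $U(v)$ to each vertex, using each cell $n/m$ times. Define
$\nu_v$ in two stages. First choose cells $U_1,\ldots,U_d$ with probability
$m^{-d}g(U(v),U_1,\ldots,U_d)$. Then choose uniformly a word $w$ of distinct
letters, all different from $v$, such that $U(w_i)=U_i$ for every $i$.
The marginal condition on $g$ shows that $\nu_v$ is a probability, and that
the letters assigned to any one cell occur $dn/m$ times in total on average.
By symmetry, each letter occurs $d$ times on average. On the support of
$\nu_v$, we have
$$
 \nu_v(w)=(1+O(1/n))\,n^{-d}g(U(v),U(w_1),\ldots,U(w_d)).
$$
For $x\in\prod_vU(v)$, Proposition~\ref{prop:occupation} therefore yields
$$
 \log\sum_DW_D(x)\ge n\log\frac{(dn/\e)^d}{d!^2}
 +\sum_v\E_{\nu_v}\Bigl[\log\frac{J_\kappa}{g}
 (x_v,x_{w_1},\ldots,x_{w_d})\Bigr]-O(1).
$$

Now let the $x_v$ be independent, with densities $m\rho\mathbf 1_{U(v)}$.
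If $v$ is uniform and $w$ has law $\nu_v$, then
$(x_v,x_{w_1},\ldots,x_{w_d})$ has law $g\rho^{\otimes(d+1)}$, because the
$d+1$ indices are distinct. By Jensen's inequality,
\begin{align*}
 \log\int_{\prod_vU(v)}\sum_DW_D
 &\ge\E\Bigl[\log\sum_DW_D(x)-\sum_v\log(m\rho(x_v))\Bigr]\\
 &\ge n\log\frac{(dn/\e)^d}{d!^2}+n\Lambda(g)-n\log m-O(1).
\end{align*}
There are $m^n\e^{-o(n)}$ assignments of cells, and they define disjoint
subsets of $\Omega^n$. Summing over them and using
$\Lambda(g)\ge\log2-\varepsilon$ gives the result.
\end{proof}

\section{From orientations to realizations}

Let $G$ be a loopless $2d$-regular multigraph on $[n]$. It has $dn$ edges,
so the Jacobian matrix $M_G(x)$ of $(f_e)_{e\in E(G)}$ is square. The row of
$e=uv$ has two blocks, $2(x_u-x_v)$ and $2(x_v-x_u)$. This matrix is always
singular, and we regularize it by working with $\delta I+L_G(x)$, where
$L_G=M_G^*M_G$ and $\delta>0$. Throughout this section, $\Omega\subset\C^d$ is
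compact and $\kappa$ is a bounded probability density on $\C$.

\begin{lemma}
\label{lem:area}
There is $C=C(d,\Omega,\kappa)$ such that, for all $G$ and $\delta>0$,
$$
 \int_{\Omega^n}\det(\delta I+L_G(x))\prod_{e\in E(G)}\kappa(f_e(x))\dd x
 \le2R_d(n+d)\,(1+C\sqrt\delta)^{2dn}.
$$
\end{lemma}

\begin{proof}
Fix affinely independent real points $c_1,\ldots,c_d$ whose complex affine
span misses $\Omega$. We regard them as $d$ extra pinned vertices. For the
$dn$ \emph{anchor edges} $e=(v,i)$, put $f_e(x)=q(x_v-c_i)$. Give each edge of
$G$ the density $\kappa^e=\kappa$, and each anchor edge the density
$\kappa^e=\kappa_1$.

Let $S$ be any set of $dn$ of these $2dn$ edges, and let
$f_S=(f_e)_{e\in S}$. We claim that
\begin{equation}
\label{eq:area}
 \int_{(\C^d)^n}|\det\mathrm Df_S|^2\prod_{e\in S}\kappa^e(f_e(x))\dd x
 \le2R_d(n+d).
\end{equation}
We may assume that $\det\mathrm Df_S\not\equiv0$. Adding a clique on the pinned
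vertices to $S$ then gives a simple graph $H$ with $n+d$ vertices and
$d(n+d)-\binom{d+1}2$ edges. Its edge differentials are independent, as their
matrix is block triangular. So $H$ is minimally $d$-rigid.

Nonsingular solutions of $f_S(x)=\ell$ persist under small changes of $\ell$
and of the $c_i$, and such changes can make all edge lengths of $H$ generic.
Only two isometries fix every $c_i$, namely the identity and a reflection.
Hence $f_S(x)=\ell$ has at most $2r_d(H)$ nonsingular solutions, for every
$\ell$. The area formula now gives~\eqref{eq:area}.

For $x\in\Omega$, the vectors $x-c_1,\ldots,x-c_d$ form a basis of $\C^d$.
By compactness, there is $\gamma>0$ such that, on $\Omega^n$,
$$
 \delta I+L_G\preceq L_G+\frac\delta\gamma\sum_{e\text{ anchor}}
 \kappa_1(f_e)\,(\mathrm Df_e)^*\,\mathrm Df_e .
$$
Expand the determinant of the right side by the Cauchy--Binet formula, and
multiply by $\prod_{e\in E(G)}\kappa(f_e)$. A set $S$ containing $j$ anchor
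edges omits $j$ edges of $G$. By~\eqref{eq:area}, it contributes at most
$2R_d(n+d)(\delta\|\kappa\|_\infty/\gamma)^j$ to the integral. There are
$\binom{dn}j^2$ such sets, and
$\sum_j\binom{dn}j^2t^{2j}\le(1+t)^{2dn}$ for $t\ge0$.
\end{proof}

Let $\mathcal O(G)$ be the set of orientations of $G$ with all outdegrees
equal to $d$. The next proof combines random phases, in the manner of Godsil
and Gutman~\cite{GG81}, with the locality of regularized determinants, as in
Lyons~\cite{Lyo05}. Two parallel edges count as a cycle of length two.

\begin{lemma}
\label{lem:orientations}
For all $\delta,\varepsilon>0$, there are $h,C<\infty$ with the following
property. If $G$ has at most $t$ cycles of length at most $h$, then, for every
$x\in\Omega^n$,
$$
 \sum_{D\in\mathcal O(G)}\prod_{v=1}^n\Delta(x_v;x_{D(v)})
 \le\e^{\varepsilon n+Ct}\det(\delta I+L_G(x)).
$$
\end{lemma}

\begin{proof}
Take independent uniform angles $\theta_e$. In each row $e$ of $M_G$, multiply
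one of the two blocks by $\e^{\mathrm i\theta_e}$. Call the resulting matrix
$M^\theta$, and let $L^\theta=(M^\theta)^*M^\theta$.

The Laplace expansion of $\det M^\theta$ along its $n$ column blocks is a sum
over the ways of assigning every edge to one of its ends, with $d$ edges at
each vertex. These assignments are the elements of $\mathcal O(G)$. Distinct
assignments carry distinct characters of $\theta$. By orthogonality,
\begin{equation}
\label{eq:phases}
 \sum_{D\in\mathcal O(G)}\prod_v\Delta(x_v;x_{D(v)})
 =\E|\det M^\theta|^2\le\E\det(\delta I+L^\theta).
\end{equation}

The spectrum of $L^\theta$ lies in an interval $[0,K]$ depending only on $d$
and $\Omega$. Choose a polynomial $P$, of degree $h$, which is within
$\varepsilon/(2d)$ of $\log(\delta+\cdot)$ on $[0,K]$. For $j\le h$, the trace
of $(L^\theta)^j$ is a sum over closed walks of length $j$ in $G$, where a walk
may stay in place. If the edges of a walk form a tree, each is crossed equally
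often in both directions, so the phases cancel. Every other walk contains a
cycle of length at most $h$. As degrees are bounded, there are $O(t)$ such
walks, each of bounded weight. Thus
$|\operatorname{tr}P(L^\theta)-\operatorname{tr}P(L_G)|\le Ct$. Both matrices
have $dn$ eigenvalues, so
$$
 \log\det(\delta I+L^\theta)\le\log\det(\delta I+L_G)+\varepsilon n+Ct
$$
for every $\theta$. Insert this into~\eqref{eq:phases}.
\end{proof}

\section{Estimates for the growth rate}

\subsection{The lower bound in every dimension}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix $\varepsilon>0$ and take $\Omega,\kappa,m$ from
Lemma~\ref{lem:coupling}. Then fix $\delta>0$ and take $h$ from
Lemma~\ref{lem:orientations}. Let $n\to\infty$ along multiples of $m$.

Forgetting the orientation of $D\in\mathcal D_n$ gives a loopless
$2d$-regular multigraph with edge multiplicities at most two. Call such a
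multigraph \emph{good} if it has at most $n/\sqrt{\log n}$ cycles of length at
most $\max(h,2)$, and \emph{bad} otherwise. We count both kinds by pairing
$2dn$ half-edges. A multigraph with $j$ double edges arises from
$(2d)!^n2^{-j}$ of the $(2dn-1)!!$ pairings. Put
$$
 N_n=\frac{(2dn-1)!!}{(2d)!^n}
    =\Bigl(\frac{(2dn/\e)^d}{(2d)!}\Bigr)^n\e^{O(1)}.
$$
There are at most $N_n\e^{o(n)}$ good multigraphs.

Since degrees are bounded, a bad multigraph contains
$k=\lfloor cn/\sqrt{\log n}\rfloor$ vertex-disjoint short cycles. A cycle of
length $l$ can be specified in at most $n^l(2d)^{2l}$ ways. When $o(n)$ pairs
are prescribed in a uniform pairing, each is present with conditional
probability at most $1/(dn)$. So the expected number of such families of
cycles is at most $C^k/k!\le\e^{-cn\sqrt{\log n}}$. Hence there are at most
$2^{dn}N_n\e^{-cn\sqrt{\log n}}$ bad multigraphs.

Each multigraph has at most $2^{dn}$ orientations, and
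$\int_{\Omega^n}W_D\le C^n$ for every $D$. The digraphs lying over bad
multigraphs therefore have total weight $o(N_n)$. If $D$ lies over $G$, then
$$
 W_D(x)=\prod_v\Delta(x_v;x_{D(v)})\prod_{e\in E(G)}\kappa(f_e(x)).
$$
Applying Lemmas~\ref{lem:orientations} and~\ref{lem:area} to every good $G$,
we obtain
$$
 \sum_{D\in\mathcal D_n}\int_{\Omega^n}W_D
 \le N_nR_d(n+d)\,(1+C\sqrt\delta)^{2dn}\e^{\varepsilon n+o(n)},
$$
where $C$ does not depend on $\delta$. Comparison with Lemma~\ref{lem:total}
gives
$$
 R_d(n+d)^{1/n}\ge
 \frac{2\,(2d)!}{2^d\,d!^2}\,
 \frac{\e^{-2\varepsilon-o(1)}}{(1+C\sqrt\delta)^{2d}}.
$$
Adding a vertex of degree $d$ preserves minimal rigidity and doubles the
number of realizations. So $R_d$ is increasing, and the restriction to
multiples of $m$ is harmless. Let $n\to\infty$, then $\delta\to0$, and finally
$\varepsilon\to0$.
\end{proof}

\subsection{The asymptotics in high dimension}
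\label{sec:upper}

We start from the orientation bound of~\cite{BES20}, in a form which does not
require $G$ to contain a clique.

\begin{lemma}
\label{lem:bezout}
Let $G$ be minimally $d$-rigid on $[n]$, and put $k_v=\min(v-1,d)$. Then
$$
 r_d(G)\le2^n\,[t_1^{k_1}\cdots t_n^{k_n}]\prod_{uv\in E(G)}(t_u+t_v).
$$
\end{lemma}

\begin{proof}
The variety of all pairwise squared distances is irreducible and has dimension
$|E(G)|$. So, for generic lengths, no realization has a vanishing leading Gram
minor for the vectors $x_2-x_1,\ldots,x_{d+1}-x_1$. By the Gram--Schmidt
process, each orbit then contains a finite, nonzero number of configurations
in which the last $d-k_v$ coordinates of $x_v$ vanish for every $v$.

Introduce the variables $(x_v,s_v)\in\C^{d+1}$. These configurations are the
solutions of the $n$ quadratic equations $s_v=q(x_v)$, the edge equations
$s_u+s_v-2\,x_u\cdot x_v=\ell_{uv}$, and $d-k_v$ linear equations at each $v$.
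The multihomogeneous B\'ezout theorem~\cite{MS87} bounds the number of isolated
solutions by the coefficient of $\prod_vt_v^{d+1}$ in
$\prod_v2t_v^{1+d-k_v}\prod_{uv}(t_u+t_v)$.
\end{proof}

We estimate this coefficient by an integral over the torus, as is customary
for Eulerian orientations~\cite{McK90}. For $\gamma>0$, set
$$
 Z_\gamma(G)=\int_{[0,2\pi]^{V(G)}}\prod_{uv\in E(G)}
 \e^{-\gamma(1-\cos(\theta_u-\theta_v))}\prod_v\frac{\mathrm d\theta_v}{2\pi}
 \le1,
 \qquad \zeta_\gamma(k)=Z_\gamma(K_k)^{1/k}.
$$

\begin{lemma}
\label{lem:torus}
Every simple graph $G$, with degrees $d_v$, satisfies
$Z_\gamma(G)\le\prod_v\zeta_\gamma(d_v+1)$. Moreover,
$\zeta_\gamma(k)\le(1+o(1))(2\pi\gamma k)^{-1/2}$ as $k\to\infty$.
\end{lemma}

\begin{proof}
By~\cite[Theorem~1.14]{SSSZ20}, every positive semidefinite matrix $H$ with
nonnegative entries satisfies
$$
 \hom(G,H)\le\prod_v\hom(K_{d_v+1},H)^{1/(d_v+1)}.
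$$
The kernel $\e^{\gamma\cos(\theta-\theta')}$ is positive semidefinite, by the
Schur product theorem. Restricting it to equally spaced angles and passing to
the limit gives the first assertion.

For the second, put $S=\sum_{j\le k}\e^{\mathrm i\theta_j}$, so that the
integrand for $K_k$ is $\exp(-\gamma(k^2-|S|^2)/2)$. Write
$\e^{\gamma|S|^2/2}=\E\,\e^{\sqrt\gamma\,\xi\cdot S}$, with $\xi$ a standard
planar Gaussian vector. Integrating over the angles and setting
$s=\sqrt\gamma|\xi|$, we get
$$
 Z_\gamma(K_k)=\int_0^\infty\bigl(\e^{-s}I_0(s)\bigr)^k
 \e^{-(s-\gamma k)^2/(2\gamma)}\,\frac s\gamma\dd s,
$$
where $I_0$ is the modified Bessel function. Recall that $\e^{-s}I_0(s)\le1$,
and that $\e^{-s}I_0(s)\sim(2\pi s)^{-1/2}$ as $s\to\infty$. Fix
$\alpha\in(0,1)$. The range $s\le\alpha\gamma k$ contributes
$O(\e^{-ck^2})$. The remaining range contributes at most
$Ck\bigl((1+o(1))(2\pi\alpha\gamma k)^{-1/2}\bigr)^k$. Take $k$th roots and
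let $\alpha\to1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asymptotic}]
By Theorem~\ref{thm:lower} and Stirling's formula, only the upper bound on
$\beta_d^+$ remains. Fix $\varepsilon\in(0,\frac12)$ and put
$\gamma=1/(4\cosh^2\varepsilon)$. For $a,b\in[-\varepsilon,\varepsilon]$,
\begin{align*}
 |\e^{a+\mathrm i\theta}+\e^{b+\mathrm i\theta'}|
 &=2\e^{(a+b)/2}\cosh\frac{a-b}2\,
 \Bigl(1-\frac{1-\cos(\theta-\theta')}{2\cosh^2((a-b)/2)}\Bigr)^{1/2}\\
 &\le2\exp\Bigl(\frac{a+b}2+\frac{a^2+b^2}4
   -\gamma(1-\cos(\theta-\theta'))\Bigr).
\end{align*}
Let $G$ be minimally $d$-rigid on $[n]$. Apply Cauchy's formula to the
coefficient in Lemma~\ref{lem:bezout}, on the circles $|t_v|=\e^{\tau_v}$ with
$|\tau_v|\le\varepsilon$. Since $G$ has at most $dn$ edges,
Lemma~\ref{lem:torus} yields
$$
 r_d(G)\le2^{(d+1)n}\prod_v\phi_v,\qquad
 \phi_v=\exp\Bigl(\tau_v\Bigl(\frac{d_v}2-k_v\Bigr)+\frac{d_v\tau_v^2}4\Bigr)
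 \zeta_\gamma(d_v+1).
$$

For $v\le d$, take $\tau_v=0$, so that $\phi_v\le1$. For $v>d$, we have
$k_v=d$, and we put $u_v=|d_v-2d|$. If $u_v\ge4\varepsilon d$, take
$\tau_v=-\varepsilon\operatorname{sign}(d_v-2d)$. Then
$$
 \log\phi_v\le-\frac{\varepsilon u_v}2+\frac{\varepsilon^2(2d+u_v)}4
 \le-\frac{\varepsilon^2d}2 .
$$
If $u_v<4\varepsilon d$, take $\tau_v=0$. Then $d_v\ge2(1-2\varepsilon)d$, and
Lemma~\ref{lem:torus} gives
$$
 \phi_v\le(1+o(1))\frac{\cosh\varepsilon}{\sqrt{(1-2\varepsilon)\pi d}}
 \qquad(d\to\infty),
$$
uniformly in $G$ and $v$. For large $d$, this bound exceeds
$\e^{-\varepsilon^2d/2}$, so it holds for all $v>d$. Taking $n$th roots and
letting $n\to\infty$, we find
$$
 \limsup_{d\to\infty}\frac{\sqrt{\pi d}}{2^{d+1}}\,\beta_d^+
 \le\frac{\cosh\varepsilon}{\sqrt{1-2\varepsilon}}.
$$
The theorem follows as $\varepsilon\to0$.
\end{proof}

\section{AI use}

This paper was written by an AI system. Its proofs have not been checked by a
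human referee or by a proof assistant.

\end{document}
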